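\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Ff}{{\mathbb F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PG}{PG}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Ree-Tits difference sets by completing a square]
{The Ree-Tits Skew Hadamard Difference Sets by Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Difference set, permutation polynomial, quadratic Gauss sum,
Ree-Tits slice spread, skew Hadamard difference set}


\begin{abstract}
Ding, Wang and Xiang proved that the permutation polynomials attached to
the Ree-Tits slice spreads map the nonzero squares of $\Ff_{3^{2h+1}}$
onto skew Hadamard difference sets. Their argument rests on
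Stickelberger's theorem and a long analysis of carries in ternary
addition. We give a one-page proof that needs neither. After completing
a square, the relevant character sum is visibly an integer multiple of
$\sqrt{-3^{2h+1}}$, and Parseval's identity forces the integer to be
$\pm1$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A subset $D$ of size $k$ in an additive abelian group $G$ of order $v$ is
a {\em $(v,k,\lambda)$ difference set} when each nonzero element of $G$
has exactly $\lambda$ representations $d-e$ with $d,e\in D$. It is
{\em skew Hadamard} when, in addition, $\{0\}$, $D$ and $-D$ partition
$G$. This forces $k=(v-1)/2$ and $\lambda=(v-3)/4$. The model is Paley's
example, the set of nonzero squares in $\Ff_q$ for $q\equiv3\pmod 4$.

Paley's sets were long the only abelian examples known. The first others
were obtained by Ding and Yuan \cite{DY} from planar functions, and that
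approach was extended in \cite{WQWX}. Ding, Wang and Xiang \cite{DWX}
then found a family of a different origin. They took the permutation
polynomials of $\Ff_{3^{2h+1}}$ that Ball and Zieve \cite{BZ} had derived
from the Ree-Tits slice spreads, and showed that these carry the Paley set
onto skew Hadamard difference sets. Later constructions include those of
Muzychuk \cite{Muz} and of Feng and Xiang \cite{FX}.

The proof in \cite{DWX} begins with a criterion of Chen, Xiang and Sehgal
\cite{CXS}, which reduces the theorem to the divisibility of a character
sum by $3^h$. The difficulty lies in this divisibility. The sum is
expanded in products of Gauss sums, and Stickelberger's theorem turns the
problem into an inequality for ternary digit sums. That inequality is
proved in an appendix of several pages, by induction on patterns of
carries. Ding, Pott and Wang \cite{DPW} later applied the same method to
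Dickson polynomials of order $7$. We know of no other published proof of
the theorem of \cite{DWX}.

In this paper the whole divisibility argument is replaced by one
identity, Lemma~\ref{key}, which expresses the character sum through the
number of roots of an equation. The device behind it, inserting a
quadratic sum and changing the order of summation, is familiar from the
evaluation of Sali\'e sums (see \cite[Section 12.3]{IK}). What is new here
is the observation that it applies to the Ree-Tits exponents. The
remaining steps are not new. The passage to a binomial sum comes from
\cite{DWX}, and the final averaging is the idea of the criterion in
\cite{CXS}. We carry out both in full.

The only Gauss sum we need is the quadratic one. Throughout,
$$m=2h+1\quad(h\geq0),\qquad q=3^m,\qquad \alpha=3^{h+1}.$$
Let $\psi(x)=e^{2\pi i\Tr(x)/3}$, where $\Tr$ is the trace from $\Ff_q$
to $\Ff_3$. Let $\chi$ be the quadratic character of $\Ff_q$, with
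$\chi(0)=0$, and put $g=\sum_{x\in\Ff_q}\chi(x)\psi(x)$. Since $m$ is odd,
$\chi(-1)=-1$. We use the standard facts \cite[Theorem 5.12]{LN}
\begin{equation}\label{gauss}
g^2=-q,\qquad \sum_{x\in\Ff_q}\chi(x)\psi(bx)=\chi(b)g\quad(b\in\Ff_q).
\end{equation}
For $u\neq0$ we have
$\sum_z\psi(uz^2)=\sum_y(1+\chi(y))\psi(uy)=\chi(u)g$. In characteristic
$3$ we also have $uz^2+vz=u(z-v/u)^2-v^2/u$. Hence
\begin{equation}\label{square}
\sum_{z\in\Ff_q}\psi(uz^2+vz)=\chi(u)\,\psi(-v^2/u)\,g
\qquad(u\in\Ff_q^*,\ v\in\Ff_q).
\end{equation}

Section~\ref{perm} recalls the polynomials, and Section~\ref{proof}
proves the theorem. As in \cite{DWX}, the starting point is that the
polynomials are permutations. A reader who accepts this from \cite{BZ}
can skip the Appendix, where we reprove it briefly to keep the paper
self-contained.

\section{The permutation polynomials of the Ree-Tits slice
spreads}\label{perm}

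Kantor \cite{Kan} obtained a symplectic spread of $\PG(3,q)$ by slicing
the Ree-Tits ovoid. Ball and Zieve showed that the spread property is
equivalent to the following statement, which they also proved directly.

\begin{thm}[{\cite[Theorem 2]{BZ}}]\label{pp}
For every $a\in\Ff_q$, the polynomial
$$f_a(x)=x^{2\alpha+3}+(ax)^{\alpha}-a^2x$$
permutes $\Ff_q$.
\end{thm}

We record the arithmetic of the exponents. The map $x\mapsto x^\alpha$ is
an automorphism of $\Ff_q$, so $\psi(x^\alpha)=\psi(x)$. Because
$\alpha^2=3q\equiv3\pmod{q-1}$, every $x\in\Ff_q^*$ satisfies
\begin{equation}\label{subst}
w^\alpha=x^{2\alpha+3},\qquad w^2/w^\alpha=x,\qquad
\chi(w^\alpha)=\chi(w)=\chi(x),\qquad\text{where } w=x^{\alpha+2}.
\end{equation}
The middle equation shows that $x\mapsto w$ is a bijection of $\Ff_q^*$.
It also shows that the term $x$ has the shape $v^2/u$ found in
\eqref{square}, with both $u$ and $v$ additive in $w$. This is what makes
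the proof work.

\section{The skew Hadamard difference sets}\label{proof}

For $a\in\Ff_q$, put
$$D_a=\{f_a(x^2)\mid x\in\Ff_q^*\}.$$

\begin{lemma}\label{skew}
The sets $\{0\}$, $D_a$ and $-D_a$ partition $\Ff_q$, and $-D_a$ is the
image of the nonsquares under $f_a$.
\end{lemma}

\begin{proof}
The nonsquares are the negatives of the nonzero squares, and $f_a$ is a
permutation with $f_a(-x)=-f_a(x)$.
\end{proof}

For $b,c\in\Ff_q$, define
$$T(b,c)=\sum_{x\in\Ff_q^*}\chi(x)\,\psi(bx^{\alpha+2}+cx).$$

\begin{lemma}\label{key}
The sum $T(b,c)$ is an integer multiple of $g$. More precisely,
$T(b,0)=\chi(b)g$, and for $c\neq0$,
$$T(b,c)=\chi(c)(N-1)g,\qquad\text{where }
N=\bigl|\{z\in\Ff_q\mid z^2=c(z+b)^\alpha\}\bigr|.$$
\end{lemma}

\begin{proof}
Put $w=x^{\alpha+2}$. The case $c=0$ is immediate from \eqref{subst} and
\eqref{gauss}. Let $c\neq0$, and take $u=-w^\alpha/c$ and $v=w$ in
\eqref{square}. By \eqref{subst} we have $-v^2/u=cx$ and
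$\chi(u)=-\chi(c)\chi(x)$, so
$$-\chi(c)\,g\,\chi(x)\psi(cx)=\sum_{z\in\Ff_q}\psi(zw-z^2w^\alpha/c).$$
Multiply by $\psi(bw)$ and sum over $x\in\Ff_q^*$, or equivalently over
$w\in\Ff_q^*$. Since $\psi((z+b)w)=\psi((z+b)^\alpha w^\alpha)$, we get
$$-\chi(c)\,g\,T(b,c)=\sum_{z\in\Ff_q}\ \sum_{w\in\Ff_q^*}
\psi\Bigl(\bigl((z+b)^\alpha-z^2/c\bigr)w^\alpha\Bigr).$$
The inner sum is $q-1$ for the $N$ values of $z$ with
$z^2=c(z+b)^\alpha$, and is $-1$ for the other $q-N$ values. The right
side is therefore $q(N-1)=-g^2(N-1)$. Divide by $-\chi(c)g$.
\end{proof}

We can now prove the theorem of Ding, Wang and Xiang
\cite[Theorem 3.3]{DWX}. Their hypothesis $a\neq0$ is not needed; the
value $a=0$ gives the Paley set.

\begin{thm}\label{main}
For every $h\geq0$ and every $a\in\Ff_q$, the set $D_a$ is a skew
Hadamard difference set in $(\Ff_q,+)$.
\end{thm}

\begin{proof}
Put $k=|D_a|=(q-1)/2$ and $\eta_\beta=\sum_{d\in D_a}\psi(\beta d)$. Let
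$\beta\in\Ff_q^*$, and write $\beta=b^\alpha$. Then
$\beta f_a(x)=(bx^{\alpha+2}+abx)^\alpha-a^2\beta x$, so
Lemma~\ref{skew} gives
\begin{equation}\label{parts}
\eta_\beta+\overline{\eta_\beta}=-1,\qquad
\eta_\beta-\overline{\eta_\beta}
=\sum_{x\in\Ff_q^*}\chi(x)\psi(\beta f_a(x))=T(b,\,ab-a^2\beta).
\end{equation}
By Lemma~\ref{key}, $\eta_\beta=(-1+n_\beta g)/2$ for some integer
$n_\beta$. This integer is nonzero, because $\eta_\beta$ is an algebraic
integer and $-1/2$ is not. As $g^2=-q$, it follows that
\begin{equation}\label{lower}
|\eta_\beta|^2=\frac{1+n_\beta^2q}{4}\geq\frac{q+1}{4}
\qquad(\beta\neq0).
\end{equation}
On the other hand, Parseval's identity gives
$$\sum_{\beta\neq0}|\eta_\beta|^2=qk-k^2=(q-1)\,\frac{q+1}{4}.$$
So equality holds in \eqref{lower} for every $\beta\neq0$. Hence, for
$t\neq0$, the number of pairs $(d,e)\in D_a\times D_a$ with $d-e=t$ is
$$\frac1q\sum_{\beta\in\Ff_q}|\eta_\beta|^2\psi(-\beta t)
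=\frac1q\Bigl(k^2-\frac{q+1}{4}\Bigr)=\frac{q-3}{4}.$$
Together with Lemma~\ref{skew}, this proves the theorem.
\end{proof}

The proof shows that $n_\beta=\pm1$. Taking $b=\beta=1$ in \eqref{parts},
we recover the evaluation in \cite[Corollary 3.4]{DWX}.

\begin{cor}
For every $a\in\Ff_q$, we have $T(1,a-a^2)=\pm\sqrt{-q}$.
\end{cor}

\begin{remark}
The digit inequality of \cite[Theorem 6.1]{DWX} is not used above, but
the relation $w^2=xw^\alpha$ suggests a short proof of it as well. Let
$s(n)$ be the ternary digit sum of the least nonnegative residue of $n$
modulo $q-1$, and put $e=(q-1)/2$. The inequality says that
$s(j)+s(l)\geq m$ whenever $l\equiv e-(\alpha+2)j\pmod{q-1}$.

Writing $\{\cdot\}$ for the fractional part, we have
$s(n)=2\sum_{i=0}^{m-1}\{3^in/(q-1)\}$. Thus $s$ is subadditive and
$s(3n)=s(n)$. The identity $\{t\}+\{t+\frac12\}=\{2t\}+\frac12$ also gives
$s(l)+s(l+e)=s(2l)+m$. Multiplying the congruence for $l$ by $2-\alpha$
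yields $\alpha(l+e)\equiv j+2l$. Therefore
$$s(2l)+m-s(l)=s(l+e)=s(j+2l)\leq s(j)+s(2l),$$
which is the inequality.
\end{remark}

\section{Appendix}\label{appendix}

Here we reprove Theorem~\ref{pp}. The method is the one used in
\cite{BZ} and attributed there to Dobbertin: conjugate an equation by
$x\mapsto x^\alpha$, eliminate, and show that conjugation interchanges the
resulting factors. Normalizing the difference of the two arguments,
rather than the parameter $a$, shortens the calculation. A short
algebraic proof of a related fact, the anisotropy of the norm of a Ree
group, is given by De Medts and Weiss \cite{DMW}.

\begin{proof}[Proof of Theorem~\ref{pp}]
Write $x'$ for $x^\alpha$, so that $x''=x^3$ and
$f_a(x)=x^3x'^2+a'x'-a^2x$. Suppose that $f_a(x)=f_a(y)$ with $x\neq y$.
Since $f_{at^{\alpha+1}}(tx)=t^{2\alpha+3}f_a(x)$ for $t\in\Ff_q^*$, we
may assume, after changing $a$, that $x=z+1$ and $y=z-1$ for some $z$.
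Put $r=z'$, so that $r'=z^3$, and put $\sigma=r+r'$. The equation
$f_a(z+1)=f_a(z-1)$ becomes
\begin{equation}\label{collision}
a'=a^2+\kappa,\qquad\text{where }\kappa=rr'-r^2-1=r\sigma+r^2-1.
\end{equation}
Define
$$A=a^2+a+r\sigma=a+a'+1-r^2,\qquad B=ra+\sigma.$$
The two expressions for $A$ agree by \eqref{collision}.

Conjugating \eqref{collision} gives $a^3=(a^2+\kappa)^2+\kappa'$. Here
$\kappa'=r^3r'-r'^2-1$, and expanding shows that
$\kappa^2+\kappa'=(r^2-1)\sigma^2$. Consequently
$$A^2-B^2=a^4-a^3-\kappa a^2+(r^2-1)\sigma^2
=(a^2+\kappa)^2+\kappa'-a^3=0.$$
Thus $B=\epsilon A$ with $\epsilon=\pm1$, and so $B'=\epsilon A'$.

Next, substituting $a'+1=a^2+r\sigma+r^2$ and $r'=\sigma-r$, we find
\begin{align*}
A'&=a^3+(a'+1)-r'^2=a^3+a^2-\sigma^2=aA-\sigma B,\\
B'&=r'(a'+1)+r^3=(\sigma-r)a^2+r\sigma^2=\sigma A-aB.
\end{align*}
With $B=\epsilon A$, these give $B'=-\epsilon A'$. Hence $A'=0$, and so
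$A=B=0$.

Now $B=0$ gives $\sigma=-ra$. The two expressions for $A$ then give
$a(a+1-r^2)=0$ and $a+1-r^2=-a'$. So $aa'=0$, whence $a=\sigma=0$ and
$r^2=1$. But then $r=\pm1$ and $\sigma=2r\neq0$, a contradiction.
\end{proof}

\end{document}
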